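\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\di}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Rational traders close the competitive window\\
of the Stigler-Luckock order book}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The order book of Stigler and Luckock does not find the Walrasian price. Its
prices wander forever over a window of positive length, and a fixed fraction
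of the gains from trade is lost. In that model the limit prices are given from
outside. We let the traders choose them. Buyers and sellers with private
values arrive according to Poisson processes, know the stationary law of the
book but not its present state, and leave at rate $r$ while unserved. We prove
that for small $r$ an equilibrium with trade exists, and that all such
equilibria converge to the Walrasian outcome as $r\to0$. They also share one
scaling limit, in which trade takes place at just two explicit prices, at
distance of order $\sqrt r$ from the Walrasian one. The loss in gains from
trade is asymptotic to an explicit multiple of $r\log(1/r)$. Up to an absolute
constant factor, this is the smallest loss attainable by any mechanism that
cannot foresee the future, even one that is told all values. The main tool is
a sharp threshold inequality that holds for every order flow.
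\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Definition of the model}\label{S:model}

This paper is about price formation in the continuous double auction, the
mechanism used by most stock exchanges. Its simplest stochastic model is due
to Stigler \cite{Sti64} and Luckock \cite{Luc03}, and has been analysed
rigorously by Kelly and Yudovina \cite{KY18} and Swart \cite{Swa18}. The
outcome is far from what classical economics predicts. Suppose that buyers and
sellers arrive at rate one each, have uniformly distributed values in $[0,1]$,
and name these values as their limit prices. Then trade continues at all
prices in the \emph{competitive window}, which is about $(0.218,0.782)$. The
volume of trade is $0.782$ instead of $1/2$, and about $32\%$ of the possible
gains from trade are lost. One may ask whether the mechanism or the behaviour
of the traders is to blame. We will see that with traders who choose their
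prices optimally, the same mechanism is nearly as good as any mechanism can
be.

We first describe the book. An \emph{order flow} is a pair of finite measures
$\mu_-,\mu_+$ on $[0,1]$. Buy ($-$) and sell ($+$) orders for one unit arrive
according to independent Poisson processes with these intensities. We write
\[
\la_-(x):=\mu_-([x,1]),\qquad\la_+(x):=\mu_+([0,x]),\qquad
\La:=\la_-(0)+\la_+(1).
\]
Buy and sell orders that rest in the book are called \emph{bids} and
\emph{asks}. Let $M_-$ be the highest bid and $M_+$ the lowest ask, with
$M_\pm:=\pm\infty$ if there is none. A new buy order with price $b\geq M_+$
trades with the lowest ask, at the price $M_+$. If $b<M_+$, it comes to rest.
Sell orders are treated symmetrically. Among resting orders with equal prices,
the oldest has priority. Each order has an independent exponential lifetime
with mean $1/r$, and is cancelled if it is still resting when its lifetime
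ends.

Call an order \emph{alive} during its lifetime, whether or not it has been
executed. If we let time run through $\mathbb R$, then the living orders form
a stationary $M/M/\infty$ queue, so there are arbitrarily early times at which
no order is alive. At such times the book is empty. This determines a
stationary process, to which all probabilities and rates refer. We denote the
rate at which trades occur by $T$. If $T>0$, then $P$ denotes the price of a
typical trade, so that trades with price in $A$ occur at rate $T\,\P[P\in A]$.

Add to the stationary process, at time zero, a \emph{tagged} buy order with
price $b$ and an independent lifetime. Let $q_-(b)$ be the probability that it
is executed. A buyer with value $v$ earns $v$ minus the price if he trades,
and nothing otherwise. His expected payoff from this order is therefore
\begin{equation}\label{u}
\begin{split}
u_-(v,b)&=(v-b)\,q_-(b)+\E[(b-M_+)^+]\\
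&=v-\E[b\wedge M_+]-(v-b)\big(1-q_-(b)\big).
\end{split}
\end{equation}
Likewise, a sell order with price $a$ is executed with a probability $q_+(a)$
and gives a seller with cost $c$ the payoff
$u_+(c,a)=(a-c)q_+(a)+\E[(M_--a)^+]$.

We now let the traders generate the order flow. Buyers with value at least $v$
arrive at rate $D(v)$, and sellers with cost at most $c$ at rate $S(c)$. Our
standing assumption on these \emph{demand} and \emph{supply} functions is:
\begin{itemize}
\item[(A)] $D,S\in C^1[0,1]$, $D'<0<S'$ on $[0,1]$, and $D(1)=0=S(0)$.
\end{itemize}
The \emph{Walrasian price} $p$ and \emph{volume} $V$ are defined by
$D(p)=S(p)=V$. A strategy for the buyers is a measure $\sig_-$ on pairs
$(v,b)\in[0,1]^2$ with first marginal $|\di D|$. A strategy for the sellers is
a measure $\sig_+$ on pairs $(c,a)$ with first marginal $\di S$. Their second
marginals form an order flow $\mu_\pm$, with $\La=D(0)+S(1)$. We call
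$(\sig_-,\sig_+)$ an \emph{equilibrium} if almost every trader chooses a price
that is optimal against this flow, that is,
\[
u_\pm(v,x)=U_\pm(v):=\sup_{x'\in[0,1]}u_\pm(v,x')
\qquad\mbox{for $\sig_\pm$-a.e.\ }(v,x).
\]
Thus traders know the law of the book but do not observe its state, and the
book remains a Stigler-Luckock model, now with cancellations. We do not assume
that strategies are pure, monotone or continuous.

There is always an equilibrium without trade, in which all buyers name the
price $0$ and all sellers the price $1$. We call an equilibrium \emph{active}
if $T>0$.

\subsection{Convergence to the Walrasian outcome}

A trade between a buyer with value $v$ and a seller with cost $c$ creates the
gain $v-c$. In the Walrasian outcome, gains accrue at the rate
\[
W:=\int_p^1(v-p)\,|\di D(v)|+\int_0^p(p-c)\,\di S(c).
\]
The \emph{loss} $\Delta$ of an equilibrium is $W$ minus the rate at which
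gains accrue in it.

\begin{theorem}[Walrasian limit]\label{T:main}
There are constants $r_0>0$ and $C<\infty$, depending only on $D$ and $S$,
such that for each $r\leq r_0$ an active equilibrium exists, and every active
equilibrium satisfies
\[
|T-V|\leq C\sqrt r,\qquad\E|P-p|\leq C\sqrt r,\qquad
0\leq\Delta\leq Cr\log(1/r).
\]
\end{theorem}

In these equilibria a single trader has little to gain from more information
or more freedom.

\begin{proposition}[Value of seeing the book]\label{P:see}
Consider an active equilibrium with $r\leq r_0$. An additional buyer with
value $v$ who watches the book, and may place, revise or withdraw his order at
any moment of his lifetime, has expected payoff at most $U_-(v)+C\sqrt r$. The
same holds for sellers.
\end{proposition}

\subsection{The two prices}

We do not know whether the active equilibrium is unique, but its scaling limit
is. Put $k_-:=-D'(p)$ and $k_+:=S'(p)$. Let $Z$ be normally distributed with
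mean $m$ and variance $V$. As $m$ increases through $\mathbb R$, the quantity
$\E[Z\,|\,Z>0]$ increases strictly from $0$ to $\infty$, its derivative being
$\Var(Z\,|\,Z>0)/V$. Similarly, $\E[-Z\,|\,Z<0]$ decreases from $\infty$ to
$0$. So there is exactly one pair $(m,\omega)$ with
\begin{equation}\label{fix}
\frac{\E[Z\,|\,Z>0]}{k_-}=\omega=\frac{\E[-Z\,|\,Z<0]}{k_+}.
\end{equation}
For this value of $m$, set $\pi_-:=\P[Z>0]$ and $\pi_+:=\P[Z<0]$.

\begin{theorem}[Scaling limit]\label{T:scale}
Choose any active equilibrium for each small $r$. Then, as $r\to0$:
\begin{enumerate}
\item The law of $(P-p)/\sqrt r$ converges weakly to
$\pi_-\de_{\pi_+\omega}+\pi_+\de_{-\pi_-\omega}$.
\item $\P[M_->p]\to\pi_-$ and $\P[M_+<p]\to\pi_+$.
\item $T=V+o(\sqrt r)$ and
\[
\frac{\Delta}{r\log(1/r)}\longrightarrow
\frac V2\Big(\frac{\pi_-}{k_-}+\frac{\pi_+}{k_+}\Big).
\]
\end{enumerate}
\end{theorem}

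The proof shows that $Z/\sqrt r$ describes the number of waiting buyers minus
the number of waiting sellers, if we count only those with a real chance to
trade. When $Z>0$, buyers queue and trade takes place at the upper price. When
$Z<0$, sellers queue and trade takes place at the lower price. For the uniform
model $D(v)=1-v$, $S(c)=c$, we have $m=0$. The two prices are then equally
likely and asymptotically equal to
\[
\frac12\pm\sqrt{\frac r{4\pi}},\qquad\mbox{while}\qquad
\Delta\sim\frac14\,r\log(1/r).
\]

\subsection{Comparison with arbitrary mechanisms}

Let the same traders arrive at an initially empty market, where they stay
until they are matched or their lifetimes end. A \emph{mechanism} is any rule,
possibly random, that matches buyers and sellers who are present at the same
time. It may use all values and costs and the entire past, and it need not
respect any incentive or budget constraints. It may not use future arrivals or
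remaining lifetimes. Let $\Delta_t$ be $W$ minus $t^{-1}$ times the expected
gains up to time $t$.

\begin{theorem}[Lower bound for all mechanisms]\label{T:lower}
As $r\to0$, uniformly over all mechanisms and all $t\geq r^{-2}$,
\[
\Delta_t\geq\Big(\frac V{8(k_-\vee k_+)}-o(1)\Big)\,r\log(1/r).
\]
\end{theorem}

For $k_-\geq k_+$, the ratio of the constants in Theorems~\ref{T:scale} and
\ref{T:lower} is $4(\pi_-+\pi_+k_-/k_+)$. By (\ref{fix}), this is a continuous
function of $m/\sqrt V\in[0,\infty)$. It equals $4$ at zero and tends to $4$
at infinity, because $k_-/k_+\sim m^2/V$ while $\pi_+$ is a Gaussian tail. It
is therefore bounded, and the case $k_-\leq k_+$ is symmetric. So in the
limit, \emph{every active equilibrium of the order book loses at most an
absolute constant times as much as the best mechanism.}

\subsection{Discussion and open problems}

That the continuous double auction produces nearly Walrasian outcomes has been
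known experimentally since Smith \cite{Smi62}. A strategic explanation has
proved difficult; see Wilson \cite{Wil87} for an approach with a fixed set of
traders. There is a well-developed theory for the \emph{call} auction, in
which all orders are collected and cleared at one price. Rustichini,
Satterthwaite and Williams \cite{RSW94} found its rate of convergence to
efficiency, and Satterthwaite and Williams \cite{SW02} proved this rate
optimal in a worst-case sense. Jackson and Swinkels \cite{JS05} established
the existence of equilibria with trade, and Cripps and Swinkels \cite{CS06}
showed under weak assumptions that all of them are asymptotically efficient.
Theorems~\ref{T:main} and \ref{T:lower} are counterparts of these four results
for a market that clears one trade at a time. To our knowledge, they are the
first such results for an order book with random arrivals.

Among dynamic models, the closest to ours in its assumptions is that of
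Satterthwaite and Shneyerov \cite{SS08}. They prove convergence to the
Walrasian outcome for privately informed traders with an exogenous exit rate.
Their market is decentralized and has a continuum of traders, so the random
imbalance that drives Theorem~\ref{T:scale} is absent. Optimal dynamic
mechanisms are studied in \cite{LMT22}, and the importance of foreseeing
departures in \cite{ALO20}. Equilibria of order books that the traders can see
have been constructed in \cite{FKK05,Ros09}, for traders who differ in their
waiting costs, and computed numerically in \cite{GPR05}.

For the Stigler-Luckock model itself, Per\v zina and Swart \cite{PS18} close
the window by adding market makers. Their rate has to be tuned, since above a
critical rate the price freezes at a random level. Kelly and Yudovina
\cite{KY18} discuss equilibria between high-frequency traders who face a given
flow of orders. Luckock \cite{Luc03} considered the optimal price for a single
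impatient trader, and conjectured that in a market of rational traders the two
sides of the book are independent. His setting has no cancellations. In ours,
Theorem~\ref{T:scale}~(ii) shows the opposite behaviour: the disjoint events
$\{M_->p\}$ and $\{M_+<p\}$ become complementary, so their correlation tends
to $-1$.

Our results concern stationary equilibria of a book that is hidden from the
traders. Proposition~\ref{P:see} makes them approximate equilibria of the game
with a visible book, but says nothing about the exact equilibria of that game.
Whether those are asymptotically Walrasian is the main problem that we leave
open. It would also be interesting to allow exit rates that differ between
traders.

\subsection{Methods}

The order flow of an equilibrium is unknown and degenerates as $r\to0$.
Moreover, Luckock's differential equation, on which \cite{Luc03,KY18,Swa18}
rely, is no longer closed when orders can be cancelled. We replace it by an
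estimate that needs no assumptions on the flow.

\begin{theorem}[Threshold inequality]\label{T:thresh}
For every order flow, every $r>0$ and every $x\in[0,1]$,
\begin{equation}\label{thresh}
\Big(\int_{[0,x)}q_-\,\di\mu_-\Big)
\Big(\int_{[x,1]}(1-q_-)\,\di\mu_-\Big)\leq r\La.
\end{equation}
\end{theorem}

If many buy orders below $x$ are executed, then few above $x$ can fail. The
second factor is $r$ times the mean number of bids in $[x,1]$. So if $x$ lies
an order mass $y$ above the threshold for execution, this mean is $O(1/y)$,
which is the order of magnitude predicted in \cite{FS16} for the model without
cancellations. Integrating over $y$ produces the logarithm in our results. The
proof of (\ref{thresh}) combines the restricted models of \cite{Swa18}, a
monotonicity property from \cite{KY18}, the quadratic test function behind
Kingman's bound for queues \cite{Kin62}, and the Harris-FKG inequality.

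In an equilibrium, (\ref{thresh}) yields a sharp threshold $v_*$ for the
values and a sharp threshold $c_*$ for the costs. By the envelope argument of
mechanism design \cite{MS83}, buyers then pay about $v_*$ per trade and
sellers receive about $c_*$. Since these amounts are equal, both thresholds
are close to $p$. As in \cite{CS06}, a separate argument is needed to exclude
equilibria with very little trade.

\subsection{Outline}

Section~\ref{S:chain} treats the book for a given order flow and contains the
proof of Theorem~\ref{T:thresh}. Theorem~\ref{T:main} and
Proposition~\ref{P:see} are proved in Section~\ref{S:equi},
Theorem~\ref{T:scale} in Section~\ref{S:scale}, and Theorem~\ref{T:lower} in
Section~\ref{S:lower}. The reflection $x\mapsto1-x$ interchanges buyers and
sellers. We usually give statements for buyers and use their mirror images
without further comment.

\section{Analysis of the Markov chain}\label{S:chain}

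In this section the order flow is arbitrary. The size of the book is dominated
by a Poisson variable, so it has all moments. By the Mecke equation
\cite[Thm~4.1]{LP17}, a typical order behaves like a tagged one. In
particular, buy orders with price in $A$ are executed at rate
$\int_Aq_-\,\di\mu_-$, and counting cancellations in two ways gives
\begin{equation}\label{little}
r\,\E[\mbox{number of bids in }A]=\int_A(1-q_-)\,\di\mu_-.
\end{equation}

\subsection{The threshold inequality}

Regard a book as a pair $(B,A)$, consisting of the set of its bids and the set
of its asks. Here orders keep their identities. Write $(B,A)\preceq(B',A')$ if
$B\subset B'$ and $A\supset A'$. In this subsection we also allow \emph{sell
market orders}, which take the best bid if there is one and are \emph{lost}
otherwise. The next lemma is a version of the lemma on adding one order in
\cite{KY18}.

\begin{lemma}[Monotonicity]\label{L:mono}
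The arrival of a buy order moves a book upwards with respect to $\preceq$, and
the arrival of a sell order moves it downwards. The relation
$(B,A)\preceq(B',A')$ is preserved when the same order arrives at both books,
and when the lifetime of an order ends.
\end{lemma}

\begin{proof}
Only the statement about a common arrival needs an argument. If a buy order
comes to rest in the first book, then it does so in the second, since
$A'\subset A$. Otherwise it removes the best ask $o$ of $A$. If $o\in A'$,
then $o$ is also the best ask of $A'$ and is removed there too. If
$o\notin A'$, then $(B,A\setminus\{o\})\preceq(B',A')$, and the second book
can only move upwards. Sell orders, including market orders, are treated in
the same way, starting from the second book.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thresh}]
From the same Poisson input we build a second stationary book $Y$. It ignores
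buy orders with price below $x$ and treats sell orders with price below $x$ as
market orders. Let $N$ and $N'$ be the numbers of bids and asks in $Y$, and
put $H:=N-N'$ and $\nu:=\mu_+([0,x))$. Market orders are lost at rate
$\kappa:=\nu\,\P[N=0]$.

\emph{Step 1: $\kappa\,\E[N]\leq\La$.} If $G$ is the generator of $Y$, then
\begin{equation}\label{GH}
GH=\la_-(x)-\la_+(1)+\nu1_{\{N=0\}}-rH.
\end{equation}
The jumps of $H$ have size one. Their mean rate is at most $2\La$, since every
order arrives once and is cancelled at most once. From $\E[GH]=0$ and
$\E[G(H^2)]=0$ we get $-\Cov(H,GH)\leq\La$, that is,
\begin{equation}\label{king}
\nu\Cov(H,1_{\{N>0\}})+r\Var(H)\leq\La.
\end{equation}
The Harris-FKG inequality \cite[Thm~20.4]{LP17} says that two square
integrable functions of a Poisson process have nonnegative covariance if both
increase when points are added in a given part of the space, and both decrease
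when points are added in its complement. By Lemma~\ref{L:mono}, both $-N'$ and
$1_{\{N>0\}}$ increase when buy orders are added and decrease when sell orders
are added. We apply the inequality to the book started empty at time $-t$ and
let $t\to\infty$. This gives $\Cov(-N',1_{\{N>0\}})\geq0$, and hence
\[
\Cov(H,1_{\{N>0\}})\geq\Cov(N,1_{\{N>0\}})=\P[N=0]\,\E[N].
\]
Together with (\ref{king}), this proves the claim.

\emph{Step 2: comparison.} Let $\tilde Y$ be the part of the original book
that lies in $[x,1]$, and let $\tilde H$ be its number of bids minus its
number of asks. Call a buy order with price at least $x$ \emph{diverted} if it
takes an ask below $x$. Then $\tilde Y$ follows the same rules as $Y$, except
that it does not receive the diverted orders. By Lemma~\ref{L:mono},
$\tilde Y\preceq Y$. By (\ref{little}), the second factor in (\ref{thresh}) is
therefore at most $r\,\E[N]$.

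Let $\chi$ be the rate of diverted orders. Let $\tilde\kappa$ be the rate of
sell orders with price below $x$ that find no bid in $[x,1]$ in the original
book. Stationarity of $\tilde H$ gives
\[
0=\la_-(x)-\chi-\la_+(1)+\tilde\kappa-r\,\E[\tilde H].
\]
Comparing with the expectation of (\ref{GH}) and using $\tilde H\leq H$, we
find $\kappa\geq\tilde\kappa-\chi$. Each diverted order, and each executed buy
order with price below $x$, trades with a different one of the sell orders
counted by $\tilde\kappa$. So the first factor in (\ref{thresh}) is at most
$\tilde\kappa-\chi\leq\kappa$. The theorem now follows from Step~1.
\end{proof}

\subsection{Tagged orders}

Let $\rho(b):=q_-(b)-\P[M_+\leq b]$ be the probability that a tagged buy order
comes to rest and is executed later. Then
\begin{equation}\label{urho}
u_-(v,b)=\E\big[(v-M_+);\,M_+\leq b\big]+(v-b)\rho(b).
\end{equation}
We call a buying price $b$ \emph{serious} if $\la_+(b)>0$.

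\begin{lemma}[Comparison of two prices]\label{L:tag}\leavevmode
\begin{enumerate}
\item If $b$ is serious, then $\rho(b)>0$. Otherwise $q_-(b)=0$.
\item For $b<b'$ one has
$q_-(b')-q_-(b)\geq c_r\,\mu_-([b,b'))\,\la_+(b')$, where $c_r>0$ depends only
on $r$ and an upper bound for $\La$.
\item The expected time during which a tagged bid at $b$ rests while
$M_+\leq x$ is at most $(q_-(x)-q_-(b))^+/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the book is empty with positive probability. For the
other parts, run two copies of the process with the same input, one with the
tagged order at $b$ and one with the tagged order at $b'>b$. As long as the
higher order rests, any arriving sell order that does not take it either comes
to rest in both copies or takes the same untagged bid in both. So the untagged
parts of the books agree, and the lower order is not executed before the
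higher one. Hence $q_-(b')-q_-(b)$ is the probability that only the higher
order is executed.

This happens on the following event. No order is alive at time $-1$. Exactly
two untagged orders arrive in $(-1,2]$: during $(-1,0)$ a buy order with price
in $[b,b')$ and lifetime above $2$, and during $(0,1)$ a sell order with price
at most $b'$. The tagged lifetime lies in $(1,2)$. This proves (ii).

In (iii) we may assume $b<x$, and we take $b'=x$. If the lower order rests
while $M_+\leq x$, then the higher one has already been executed. From then
on, the lower order is cancelled at rate $r$ for as long as it rests, and such
a cancellation has probability $q_-(x)-q_-(b)$.
\end{proof}

For $b<b'\leq v$, part (ii) and the first line of (\ref{u}) give
\begin{equation}\label{raise}
u_-(v,b')-u_-(v,b)\geq(v-b')\,c_r\,\mu_-([b,b'))\,\la_+(b')-(b'-b).
\end{equation}

\begin{lemma}[The queue of high bids]\label{L:queue}
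Assume that $g:=\la_+(x)-\la_-(x)>0$. Let $N$ be the number of bids in
$[x,1]$, let $R$ be the rate of trades whose sell order has a price above $x$,
and put $\Phi:=\int_{[x,1]}\P[M_+>b]\,\mu_-(\di b)$. Then:
\begin{enumerate}
\item $0\leq\la_-(x)\P[N\geq n]-\la_+(x)\P[N\geq n+1]\leq R+r\,\E[N]$ for
$n\geq1$.
\item $\E[N]\leq\Phi/g$.
\item $1-q_-(x)\leq r\big(\E[N]+\P[M_+>x]\big)/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity, upward jumps of $N$ from levels $\geq n$ are as frequent as
downward jumps from levels $\geq n+1$. While $N\geq1$, each buy order with
price at least $x$ raises $N$, unless it takes an ask above $x$. Each sell
order with price at most $x$ lowers $N$. All other downward jumps are
cancellations or trades counted by $R$. This proves (i).

Summing the first inequality of (i) over $n$ gives
$g\,\E[N]\leq\la_+(x)\P[N\geq1]$. The right-hand side is at most the total
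rate of downward jumps, which equals the rate $\Phi$ of upward jumps. This
proves (ii).

A tagged order at $x$ comes to rest if $M_+>x$. The number of bids in $[x,1]$
then starts at $N+1$ and has drift at most $-g$ until it hits zero. So the
expected resting time is at most $(\E[N]+\P[M_+>x])/g$. Multiplying by $r$
gives (iii).
\end{proof}

\section{Analysis of the equilibria}\label{S:equi}

From now on $h:=\sqrt r$. The letter $C$, and constants implied by
$O(\cdot)$, depend only on $D$ and $S$ and may change from line to line.

\subsection{Sorting by value}

Fix an equilibrium. The function $U_-$ is a supremum of affine functions with
slopes $q_-(b)\in[0,1]$, and $U_-(0)=0$. It is therefore convex, and
\begin{equation}\label{env}
U_-(v)=\int_0^vQ_-(z)\,\di z,\qquad\mbox{and likewise}\qquad
U_+(c)=\int_c^1Q_+(z)\,\di z,
\end{equation}
where $Q_-$ is nondecreasing, $Q_+$ is nonincreasing, and both take values in
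$[0,1]$. Call a value $v\in(0,1)$ \emph{regular} if $U_-$ is differentiable at
$v$ and $u_-(v,\cdot)$ has a maximizer. Almost every value is regular. Each
maximizer $b$ then satisfies $q_-(b)=Q_-(v)$, so $Q_-(v)$ is the probability
that a buyer with value $v$ trades. We fix a maximizer $b(v)$, and similarly a
maximizer $a(c)$ for each regular cost $c$.

\begin{lemma}[Sorting]\label{L:sort}
A serious price that is optimal for the value $v$ is at most $v$. The measure
$\mu_-$ has no atoms at serious prices. For each serious $x$ there is a
$v\geq x$ such that, up to a $\sig_-$-null set, the buyers with price at least
$x$ are those with value at least $v$. If $x=b(v')$ with $v'$ regular, then
$v=v'$.
\end{lemma}

\begin{proof}
If $b>v$ is serious, then $u_-(v,b)<u_-(v,v)$ by (\ref{urho}) and
Lemma~\ref{L:tag}~(i). A serious atom $b$ would thus be optimal for some
$v>b$, since the values have no atoms. This contradicts (\ref{raise}) for $b'$
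slightly above $b$.

Let $\theta:=q_-(x)>0$. The set $\{q_-=\theta\}$ is an interval of serious
prices. It is $\mu_-$-null by Lemma~\ref{L:tag}~(ii) and the absence of atoms.
So up to a null set, the buyers with price at least $x$ are those whose
probability of trading exceeds $\theta$. As $Q_-$ is monotone, these are the
buyers above some value $v$, and $v\geq x$ by the first claim. If $x=b(v')$,
then $\{Q_->\theta\}\subset[v',1]\subset\{Q_-\geq\theta\}$. The outer two sets
differ by a null set, so $v=v'$.
\end{proof}

In particular, no buyer pays more than his value, and no seller receives less
than his cost. We introduce the executed and lost volumes
\[
\begin{aligned}
E_-(v)&:=\int_0^vQ_-\,|\di D|,&\qquad L_-(v)&:=\int_v^1(1-Q_-)\,|\di D|,\\
E_+(c)&:=\int_c^1Q_+\,\di S,&L_+(c)&:=\int_0^c(1-Q_+)\,\di S.
\end{aligned}
\]
They satisfy
\begin{equation}\label{EL}
E_-(v)L_-(v)\leq r\La\quad\mbox{and}\quad E_-(v)-L_-(v)=T-D(v)
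\qquad(v\in[0,1]).
\end{equation}
For regular $v$ with $Q_-(v)>0$, the inequality is Theorem~\ref{T:thresh} at
$x=b(v)$. It is trivial if $Q_-(v)=0$, and extends to all $v$ by continuity.

\subsection{A lower bound on the volume}

The next result is stated for a slightly more general game, which we need in
the proof of existence.

\begin{proposition}[No thin markets]\label{P:thin}
Let $r\leq\theta:=(D(\frac34)\wedge S(\frac14))/65$, and let
$\frac12\in\Pi\subset[0,1]$. Assume that the order flow consists of the
traders' orders and possibly some additional ones, and that almost every
trader chooses a price that is optimal among those in $\Pi$. If $T>0$, then
$\la_-(x)\wedge\la_+(x)>\theta$ for some $x$, and $T\geq\theta/2$.
\end{proposition}

\begin{proof}
Suppose that $\la_-\wedge\la_+\leq\theta$ everywhere. We will show that then
\begin{equation}\label{boot}
\la_+(\tfrac12)>0\quad\mbox{implies}\quad\la_-(\tfrac12)\geq2\theta.
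\end{equation}
Since $T>0$, one of $\la_\pm(\frac12)$ is positive. By (\ref{boot}) and its
mirror image both are at least $2\theta$, which is a contradiction.

To prove (\ref{boot}), assume $\la':=\la_+(\frac12)>0$ and
$\la_-(\frac12)<2\theta$. Let $z$ be the largest price with
$\la_-(z)\geq2\theta$. Then $z<\frac12$, $\mu_-((z,1])\leq2\theta$, and
$\la:=\la_+(z)\leq\theta\wedge\la'$. Put $F:=\P[M_-\leq z]>0$. Asks in $[0,z]$
come to rest at rate at most $\la F$ and are removed at rate at least
$2\theta\,\P[M_+\leq z]$. Hence $\P[M_+\leq z]\leq F/2$, and
\begin{equation}\label{gap}
\P[M_-\leq z<M_+]\geq F/2.
\end{equation}
Resting bids in $[0,z]$ are executed at rate
$\int_{[0,z]}\rho\,\di\mu_-\leq\la F$. Buyers with value at least $\frac34$
and price at most $z$ arrive at rate at least $63\theta$. So there are
$v\geq\frac34$ and a price $b\leq z$, optimal for $v$, with
$\rho(b)\leq\la F/(63\theta)$.

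Let this buyer name $\frac12$ instead. On the event in (\ref{gap}) his order
trades at once or becomes the best bid. In the latter case it is executed if a
sell order with price at most $\frac12$ arrives before any higher buy order
and before his lifetime ends. By (\ref{urho}), his payoff increases by at
least
\[
\frac14\cdot\frac F2\cdot\frac{\la'}{\la'+3\theta}-\frac{\la F}{63\theta}.
\]
The first term is positive and at least $\la F/(32\theta)$. So the deviation
is profitable, and (\ref{boot}) follows.

Now let $\la_\pm(x)>\theta$, and let $\gamma$ be the probability of the event
$\{M_-<x<M_+\}$. Outside this event trades occur at rate at least $\theta$, so
$\theta(1-\gamma)\leq T$. On the event, each buy order with price $\geq x$ and
each sell order with price $\leq x$ either trades or ends the event. The event
is entered as often as it is left. It can be entered only by a trade, or by
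the cancellation of the sole bid $\geq x$ or ask $\leq x$. Therefore
$2\theta\gamma\leq T+r(1-\gamma)\leq2T$. Adding the two bounds gives
$\theta\leq2T$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of the estimates in Theorem~\ref{T:main}]
Define $v_*$ and $c_*$ by $D(v_*)=T=S(c_*)$. For $v\geq v_*$, the identity in
(\ref{EL}) shows that $E_-(v)$ is at least $L_-(v)$ and at least $(v-v_*)/C$.
For $v\leq v_*$ the roles of $E_-$ and $L_-$ are reversed. So the inequality
in (\ref{EL}) gives
\begin{equation}\label{star}
L_-(v_*+y)\leq\frac{Cr}{h+y},\qquad E_-(v_*-y)\leq\frac{Cr}{h+y}
\qquad(y\geq0),
\end{equation}
whenever the arguments lie in $[0,1]$. Taking $y=0$, we see that $Q_-$ is
within $O(h)$ of $1_{(v_*,1]}$ in $L^1$. By (\ref{env}),
$U_-(v)=(v-v_*)^++O(h)$.

A buyer with value $v$ pays on average $vQ_-(v)-U_-(v)$. Hence the buyers
together pay, per unit of time,
\[
\int_0^1\big(vQ_-(v)-U_-(v)\big)\,|\di D(v)|=v_*T+O(h).
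\]
In the same way the sellers receive $\int(cQ_++U_+)\,\di S=c_*T+O(h)$. The two
amounts are equal, and $T\geq\theta/2$ by Proposition~\ref{P:thin}. It follows
that $v_*-c_*=O(h)$. Since $p$ lies between $v_*$ and $c_*$, both are
$p+O(h)$, and $T=V+O(h)$.

We may now replace $v_*$ by $p$ in (\ref{star}). Using also the monotonicity
of $Q_-$ on $[p+y/2,p+y]$, we obtain, for $y>0$,
\begin{equation}\label{tails}
\begin{aligned}
L_-(p+y)&\leq\frac{Cr}{h+y},&\qquad E_-(p-y)&\leq\frac{Cr}{h+y},\\
1-Q_-(p+y)&\leq\frac{Cr}{y^2},&U_-(v)&=(v-p)^++O(h).
\end{aligned}
\end{equation}
Writing each gain as $(v-p)+(p-c)$ and applying Fubini's theorem, we find
\begin{equation}\label{loss}
\Delta=\int_p^1\big(L_-(z)+E_+(z)\big)\,\di z
+\int_0^p\big(E_-(z)+L_+(z)\big)\,\di z.
\end{equation}
By (\ref{tails}), this is at most $Cr\log(1/r)$.

Finally, for a buy order with price $b$, the expected amount by which it
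trades below $p$ equals $u_-(p,b\wedge p)\leq U_-(p)\leq Ch$. So
$T\,\E[(p-P)^+]\leq C\La h$. The sellers give the same bound for $(P-p)^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:see}]
Until he trades, the additional buyer has no effect on the other orders.
Suppose that he trades at a price at most $x$. Then either an ask $\leq x$ is
present at that moment, or a sell order with price $\leq x$ arrives while no
bid has priority over his own. In both cases, a tagged order placed at $x$ on
his arrival would have been executed by then. So his payoff is at most
$\int_0^vq_-(x)\,\di x$. By (\ref{u}), (\ref{env}) and (\ref{tails}),
\[
\tfrac y2\,q_-(p-y)\leq U_-(p-\tfrac y2)\leq CE_-(p-\tfrac y2)\leq Cr/y.
\]
Thus $q_-(p-y)\leq1\wedge(Cr/y^2)$, and the payoff is at most
$(v-p)^++O(h)=U_-(v)+O(h)$.
\end{proof}

\subsection{Existence}

Payoffs are discontinuous at ties, and the equilibrium without trade has to be
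avoided. In the spirit of \cite{JS05}, we perturb the game and pass to a
limit.

\begin{proof}[Proof of existence in Theorem~\ref{T:main}]
Fix $r\leq\theta$. For even $n$, restrict prices to
$\Pi_n:=\{0,\frac1n,\ldots,1\}$, and add buy and sell orders with price
$\frac12$ at rate $1/n$ each. By (\ref{urho}), each buyer has an optimal price
in $\Pi_n$ that is at most his value. Similarly, each seller has one that is
at least his cost. To a pair of measures on $\Pi_n$ with masses $D(0)$ and
$S(1)$, assign the set of price marginals of all strategies that use only such
optimal prices. This set is nonempty and convex. The graph of the assignment
is closed, since payoffs depend continuously on the finitely many arrival
rates. Kakutani's theorem gives an equilibrium $\sig^n_\pm$ of the perturbed
game. It has trade, so by Proposition~\ref{P:thin} there is an $x_n$ with
$\la^n_\pm(x_n)>\theta$.

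Along a subsequence, $x_n\to x$ and $\sig^n_\pm$ converge weakly to strategies
$\sig_\pm$. The limiting flow has $\la_\pm(x)\geq\theta$, and hence $T>0$. It
remains to show that the limit is an equilibrium.

We first show that $\mu_-$ has no serious atom $b$. Otherwise, as prices do
not exceed values, $\sig_-((b+\eta,1]\times\{b\})=2\alpha>0$ for some
$\eta>0$. Take $\eps<\eta/4$ and $b'_n\in\Pi_n$ with $b'_n\to b+\eps$. For
large $n$ we have $\la^n_+(b'_n)\geq\la_+(b)/2$, and the buyers with value
above $b+\eta$ and price in $(b-\eps,b'_n)$ have mass at least $\alpha$.
Consider the lowest price used by a positive mass of them. By (\ref{raise}),
moving from there to $b'_n$ gains at least
$\eta c_r\alpha\la_+(b)/4-3\eps$. For small $\eps$ this is a contradiction.
The same argument applies to $\mu_+$. In particular, $\mu_-$ and $\mu_+$ have
no common atom.

Next we claim that
\begin{equation}\label{conv}
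u^n_-(v_n,b_n)\to u_-(v,b)\quad\mbox{if }(v_n,b_n)\to(v,b)
\mbox{ and }\mu_+(\{b\})=0.
\end{equation}
Couple the inputs so that the traders have the same arrival times and
lifetimes for all $n$, and their prices converge a.s. Only finitely many
orders affect the tagged one, and with probability tending to one none of the
added orders does. In the limit, a.s.\ no buying price equals a selling price,
and ties on one side occur only at prices that are not serious. Orders with
such prices cannot trade with any untagged order. So for large $n$, the same
trades take place as in the limit until the tagged order leaves. It leaves at
the same time and in the same way, and if it trades, its price converges. This
proves (\ref{conv}).

For $\sig_-$-a.e.\ $(v,b)$, neither $v$ nor $b$ is an atom of $\mu_+$, and
$(v,b)$ is a limit of pairs that are optimal in the perturbed games. By
(\ref{conv}), $u_-(v,b)\geq u_-(v,b')$ whenever $b'$ is not an atom of
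$\mu_+$. An atom $b'<v$ can be approached from above, because $q_-$ is
nondecreasing. For $b'>v$ we have $u_-(v,b')\leq u_-(v,v)$ by (\ref{urho}). So
$b$ is optimal for $v$. The same holds for the sellers.
\end{proof}

\section{The scaling limit}\label{S:scale}

We consider active equilibria along a sequence $r\to0$. Since the limits in
Theorem~\ref{T:scale} do not depend on the sequence, we may pass to
subsequences. Put $\ell:=\log(1/r)$ and $\de:=r^{3/5}$. Choose
$\eta\in[1/\ell,2/\ell]$ so that $p+\eta$ is a regular value and $p-\eta$ a
regular cost, and set
\[
J_+:=b(p+\eta),\qquad J_-:=a(p-\eta).
\]
These will turn out to be the upper and the lower price. By
Lemma~\ref{L:sort} and (\ref{tails}),
\begin{equation}\label{J}
\mu_-((J_+,1])=\la_-(J_+)=D(p+\eta),\qquad1-q_-(J_+)\leq Cr\ell^2.
\end{equation}

\subsection{The window}

Let $f(x):=\P[M_+>x]$ if $\mu_-((x,1])>0$, and $f(x):=0$ otherwise. In a trade
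at a price above $x$, the buy order has a price above $x$ and found no ask
$\leq x$ on arrival. Therefore
\begin{equation}\label{above}
\mbox{trades at prices above $x$ occur at rate at most }\La f(x).
\end{equation}

\begin{lemma}[Trade stays in the window]\label{L:window}
Trades at prices outside $[J_--3\de,J_++3\de]$ occur at rate $o(r)$.
Consequently,
\begin{equation}\label{cut}
E_-(J_--3\de)=o(r),\qquad E_-(J_-)+U_-(J_-)=O(\de),\qquad J_-\leq p+Ch,
\end{equation}
and the mirror statements hold for $J_+$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{top}
\de f(x+\de)\leq1-q_-(x)\qquad(x\in[0,1]).
\end{equation}
We may assume that $x$ is serious and $f(x+\de)>0$. Then some price $b>x+\de$
is optimal for a value $v\geq b$. By the second line of (\ref{u}), the
inequality $u_-(v,b)\geq u_-(v,x)$ implies
$\E[b\wedge M_+-x\wedge M_+]\leq1-q_-(x)$, and (\ref{top}) follows.

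Put $\gamma:=r\ell^2/\de=r^{2/5}\ell^2$. By (\ref{J}) and (\ref{top}),
$f(J_++\de)\leq C\gamma$. Let $x\geq J_++\de$ with $f(x)>0$. By (\ref{above}),
$\la_+(x)\geq T-C\gamma=V-o(\eta)$, while $\la_-(x)\leq D(p+\eta)$. So
Lemma~\ref{L:queue} applies with $g\geq1/(C\ell)$ and $\Phi\leq\La f(x)$, and
gives $1-q_-(x)\leq Cr\ell^2f(x)$. By (\ref{top}),
$f(x+\de)\leq C\gamma f(x)$. Using this twice, we get
$f(J_++3\de)\leq C\gamma^3=o(r)$. With (\ref{above}) and symmetry, this proves
the first statement.

Buyers pay at most their values, which gives the first bound in (\ref{cut}).
The second follows because $E_-$ is Lipschitz and $U_-\leq CE_-$. The third
follows from $V-Ch\leq T\leq D(J_-)+E_-(J_-)$.
\end{proof}

Let $N_-(v)$ be the number of waiting buyers with value above $v$, and
$N_+(c)$ the number of waiting sellers with cost below $c$. As in
(\ref{little}), $r\,\E[N_\pm(\cdot)]=L_\pm(\cdot)$.

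\begin{lemma}[Gaussian imbalance]\label{L:gauss}
Suppose that $(v-p)/h\to\alpha$ and $(c-p)/h\to\beta$, where $\alpha,\beta$
are finite, and that $E_-(v)+E_+(c)=o(h)$. Then $Z_r:=h(N_-(v)-N_+(c))$
converges in law to a normal variable with mean $m':=-k_-\alpha-k_+\beta$ and
variance $V$. Moreover, $hN_-(v)$ and $hN_+(c)$ are uniformly integrable.
\end{lemma}

\begin{proof}
By (\ref{tails}), $\E[hN_-(p+Kh)]\leq C/K$. For fixed large $K$, the
difference $N_-(v)-N_-(p+Kh)$ is at most the number of living orders with
value in $(v,p+Kh]$. This number is Poisson with mean of order $1/h$, so $h$
times it is bounded in $L^2$. Uniform integrability follows.

The variable $Z_r$ jumps by $h$ when a buyer with value above $v$ arrives,
whether he waits or trades, and by $-h$ when a seller with cost below $c$
arrives. Apart from cancellations it has no other jumps. The only exceptions
to these rules are trades that involve one of the remaining traders, and these
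occur at rate $o(h)$. Let $\psi$ be smooth, with $\psi'$ of compact support.
By stationarity,
\[
\begin{split}
&\E\big[(D(v)+rN_+(c))\big(\psi(Z_r+h)-\psi(Z_r)\big)\big]\\
&\qquad+\E\big[(S(c)+rN_-(v))\big(\psi(Z_r-h)-\psi(Z_r)\big)\big]=o(h^2).
\end{split}
\]
Here $D(v)-S(c)=m'h+o(h)$, $D(v)+S(c)\to2V$, and
$r\,\E[N_-(v)+N_+(c)]\to0$. Expanding to second order and dividing by $h^2=r$,
we get
\[
\E\big[V\psi''(Z_r)+(m'-Z_r)\psi'(Z_r)\big]\to0.
\]
The laws of $Z_r$ are tight. Each limit point satisfies Stein's identity,
which characterizes the normal law with mean $m'$ and variance $V$.
\end{proof}

\subsection{The two regimes}

Write $N_\pm:=N_\pm(J_\pm)$. The events that buyers, respectively sellers, are
queueing are
\[
A_-:=\{M_-\geq J_+\},\qquad A_+:=\{M_+\leq J_-\}.
\]

\begin{lemma}[Two regimes]\label{L:regime}
One has $\liminf(J_+-J_-)/h>0$. For small $r$ the events $A_\pm$ are disjoint,
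and $\P[A_-]+\P[A_+]\to1$. Moreover, $\E[hN_-;A_+]\to0$ and
$\E[hN_+;A_-]\to0$.
\end{lemma}

\begin{proof}
Suppose that $J_+-J_-\leq o(h)$ along a subsequence. By (\ref{cut}) and its
mirror image, $J_\pm=p+O(h)$. We have $U_-(1)\geq(1-J_+)q_-(J_+)$. With
(\ref{J}) and (\ref{cut}), this gives
\[
\int_{J_-}^1(1-Q_-(z))\,\di z=1-J_--U_-(1)+U_-(J_-)\leq o(h).
\]
So $\E[hN_-]=L_-(J_-)/h\to0$, and likewise $\E[hN_+]\to0$. This contradicts
Lemma~\ref{L:gauss} and proves the first claim. The events $A_\pm$ are then
disjoint because $M_-<M_+$.

Trades between a buy order with price $\geq J_+$ and a sell order with price
$\leq J_-$ occur at rate
\begin{equation}\label{bulk}
S(p-\eta)\,\P[A_-]+D(p+\eta)\,\P[A_+].
\end{equation}
By Lemma~\ref{L:sort}, this rate is at least
$T-E_-(p+\eta)-E_+(p-\eta)$, which tends to $V$. So $\P[A_-]+\P[A_+]\to1$.

For $v>J_-$, by (\ref{u}) and convexity,
\[
(v-J_-)\,q_-(J_-)\leq U_-(v)\leq U_-(J_-)+(v-J_-)\,Q_-(v).
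\]
Thus $q_-(J_-)-Q_-(v)\leq1\wedge(C\de/(v-J_-))$. The Mecke equation and
Lemma~\ref{L:tag}~(iii) now give
\[
r\,\E[N_-;A_+]\leq\int_{J_-}^1\big(q_-(J_-)-Q_-(v)\big)^+\,|\di D(v)|
=O(\de\ell)=o(h).\qedhere
\]
\end{proof}

So far it is still possible that one regime prevails almost all the time. The
traders on the other side would then hardly ever wait, and might name prices
far from $p$. The next lemma shows that this is not an equilibrium.

\begin{lemma}[Width of the window]\label{L:tight}
The sequences $(J_\pm-p)/h$ are bounded.
\end{lemma}

\begin{proof}
By (\ref{cut}) and symmetry, it suffices to rule out $(J_+-p)/h\to\infty$.
Assume that this holds. Since $\E[(M_--p)^+]\leq U_+(p)\leq Ch$, we have
$\P[A_-]\to0$, and hence $\P[A_+]\to1$. From $\E[(p-M_+)^+]\leq Ch$ and
(\ref{cut}) we then get $J_-=p+O(h)$. By Lemma~\ref{L:regime}, $hN_-\to0$ in
probability. We will find a cost $c=p+O(h)$ with $E_+(c)=o(h)$. Then
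Lemma~\ref{L:gauss} applies along a subsequence to $h(N_--N_+(c))\leq hN_-$,
which is a contradiction.

By the mirror image of (\ref{tails}), there is a constant $K_0$ such that
$Q_+(p-K_0h)\geq\frac12$. Let $x:=p+Kh$, where $K$ is a large constant. Since
$Kh\,q_+(x)\leq U_+(p)\leq Ch$, we can arrange that $q_+(x)<\frac12$. Sellers
with cost below $p-K_0h$ then name prices below $x$. In the notation of
Lemma~\ref{L:queue}, it follows that
\[
\la_+(x)\geq S(p-K_0h),\qquad R\leq E_+(p-K_0h)\leq Ch.
\]
Let $v$ be the value that Lemma~\ref{L:sort} associates with $x$. For small
$r$ we have $x+h<J_+$, and so $x\leq v\leq p+\eta$. If $K$ is large enough,
then
\begin{equation}\label{gv}
g=\la_+(x)-D(v)\geq(v-p)/C\geq h/C.
\end{equation}

Put $\varphi:=f(J_+)$. A buy order with price $\geq J_+$ that arrives while
$x<M_+\leq J_+$ causes a trade counted by $R$. So
$D(p+\eta)(f(x)-\varphi)\leq R$, and $f(x)\leq\varphi+Ch$. Since
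$\mu_-([x,J_+))\leq C\eta$, we obtain $\Phi\leq C(\varphi+\eta h)$. By
Lemma~\ref{L:queue}~(ii) and (iii) and (\ref{gv}),
\begin{equation}\label{small}
L_-(v)+(v-x)\big(1-q_-(x)\big)\leq Cr\big(\Phi/g+f(x)\big)
\leq Ch(\varphi+\eta h).
\end{equation}
On the other hand, (\ref{u}) and (\ref{env}) give
\[
\begin{split}
p+\eta-\E[J_+\wedge M_+]&\geq U_-(p+\eta)
\geq u_-(v,x)+(p+\eta-v)-CL_-(v)\\
&=p+\eta-\E[x\wedge M_+]-(v-x)\big(1-q_-(x)\big)-CL_-(v).
\end{split}
\]
Combining this with (\ref{small}), we find
\[
\int_x^{J_+}f(z)\,\di z=\E[J_+\wedge M_+-x\wedge M_+]\leq Ch(\varphi+\eta h).
\]
The integral is at least $(J_+-x)\varphi$, and $(J_+-x)/h\to\infty$. Hence
$\varphi\leq\eta h$ for small $r$. The integral is also at least $hf(x+h)$, so
$f(x+h)\leq C\eta h$. By (\ref{above}), $E_+(x+h)=o(h)$, and we can take
$c=x+h$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{T:scale}]
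\emph{Step 1: the imbalance.} By Lemmas~\ref{L:regime} and \ref{L:tight}, we
may assume that $(J_\pm-p)/h\to j_\pm$ and $\P[A_\pm]\to\pi'_\pm$, where
$\omega':=j_+-j_->0$ and $\pi'_-+\pi'_+=1$. By Lemma~\ref{L:gauss},
$h(N_--N_+)$ converges in law to a normal variable $Z$ with variance $V$ and
mean $m'=-k_-j_--k_+j_+$. By Lemma~\ref{L:regime}, $hN_-$ vanishes in
probability outside $A_-$, and $hN_+$ outside $A_+$. This implies
$\P[Z>0]\leq\pi'_-$ and $\P[Z<0]\leq\pi'_+$, so both are equalities. It also
implies that $h(N_-\wedge N_+)\to0$ in probability. By uniform integrability,
\begin{equation}\label{LZ}
L_-(J_-)/h=\E[hN_-]\to\E[Z^+].
\end{equation}

\emph{Step 2: the prices.} On $A_-$ we have $J_+\wedge M_+=J_+$. On $A_+$ we
have $J_+\wedge M_+=J_--(J_--M_+)^+$, where
$\E[(J_--M_+)^+]\leq U_-(J_-)=o(h)$. Elsewhere, $J_+\wedge M_+$ lies between
$J_-$ and $J_+$. So by (\ref{u}) and (\ref{J}),
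\[
U_-(p+\eta)=p+\eta-J_--\pi'_-\omega'h+o(h).
\]
By (\ref{env}) and (\ref{cut}), this says that
$\int_{J_-}^{p+\eta}(1-Q_-(z))\,\di z=\pi'_-\omega'h+o(h)$. Since $D'$ is
continuous and $L_-(p+\eta)=o(h)$, we conclude that
$L_-(J_-)/h\to k_-\pi'_-\omega'$. With (\ref{LZ}) and symmetry,
\[
\E[Z^+]=k_-\pi'_-\omega',\qquad\E[(-Z)^+]=k_+\pi'_+\omega'.
\]
This is (\ref{fix}). Hence $m'=m$, $\omega'=\omega$ and $\pi'_\pm=\pi_\pm$.
Subtracting the two equations gives
$-k_-j_--k_+j_+=(k_-\pi_--k_+\pi_+)\omega$. Together with $j_+-j_-=\omega$,
this yields
\[
j_-=-\pi_-\omega,\qquad j_+=\pi_+\omega.
\]

The two terms in (\ref{bulk}) count trades at prices $\geq J_+$ and
$\leq J_-$, and tend to $\pi_-V$ and $\pi_+V$, respectively. Since $T\to V$,
Lemma~\ref{L:window} gives part~(i). For small $r$, the disjoint events
$\{M_->p\}$ and $\{M_+<p\}$ contain $A_-$ and $A_+$, respectively, which gives
part~(ii). Also,
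\[
T=D(J_-)-L_-(J_-)+E_-(J_-)=V-k_-j_-h-k_-\pi_-\omega h+o(h)=V+o(h).
\]

\emph{Step 3: intermediate values.} Let $y=y(r)<\eta$ be such that
$y/h\to\infty$ and $p+y$ is regular, and put $x:=b(p+y)<J_+$. We will show
that
\begin{equation}\label{depth}
\frac yr\,L_-(p+y)\to\frac{\pi_-V}{k_-}.
\end{equation}
Since $q_-(x)\to1$ and $(p-x)q_-(x)\leq U_-(p)$, we have
$p-Ch\leq x\leq p+y$. By (\ref{u}) and (\ref{tails}),
\[
U_-(p+y)=p+y-\E[x\wedge M_+]+O(r/y),
\]
and the same holds with $(\eta,J_+)$ in place of $(y,x)$. By (\ref{env}) and
(\ref{tails}), $U_-(p+\eta)-U_-(p+y)=\eta-y+O(r/y)$. It follows that
\[
(J_+-x)\,\P[A_-]\leq\E[J_+\wedge M_+-x\wedge M_+]=O(r/y)=o(h).
\]
So $x=J_++o(h)$.

Choose $y'=o(y)$ such that $y'/h\to\infty$ and $p-y'$ is a regular cost. By
the mirror argument, $a(p-y')=J_-+o(h)<x$. Sellers with prices at most $x$ are
serious and so have costs at most $x$. Therefore
$S(p-y')\leq\la_+(x)\leq S(x)$, and in the notation of Lemma~\ref{L:queue},
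\[
\zeta:=\frac{\la_-(x)}{\la_+(x)}=1-\frac{k_-}V\,y+o(y),\qquad
R+r\,\E[N]\leq E_+(p-y')+L_-(p+y)=o(y).
\]
Iterating Lemma~\ref{L:queue}~(i), we get, uniformly in $n\geq1$,
\[
\zeta^{n-1}\P[N\geq1]-o(1)\leq\P[N\geq n]\leq\zeta^{n-1}\P[N\geq1].
\]
The event $\{N\geq1\}$ contains $A_-$ and is disjoint from $A_+$, so its
probability tends to $\pi_-$. By dominated convergence,
\[
y\,\E[N]=\int_0^\infty\P\big[N\geq\lceil t/y\rceil\big]\,\di t
\longrightarrow\int_0^\infty\pi_-e^{-k_-t/V}\,\di t,
\]
which is (\ref{depth}).

\emph{Step 4: the loss.} Since $y(r)$ was arbitrary and $L_-$ is continuous,
(\ref{depth}) holds uniformly for $y\in[h\ell,\eta]$. By (\ref{tails}), the
other values of $y$ contribute $O(r\log\ell)$ to $\int L_-(p+y)\,\di y$.
Therefore
\[
\int_p^1L_-(z)\,\di z=\Big(\frac{\pi_-V}{2k_-}+o(1)\Big)r\ell.
\]
The function $E_-$ is $o(r)$ below $J_--3\de$ and $O(h)$ on $[J_--3\de,p]$, so
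$\int_0^pE_-(z)\,\di z=O(r)$. Inserting these estimates and their mirror
images into (\ref{loss}) completes the proof of part~(iii).
\end{proof}

\section{Arbitrary mechanisms}\label{S:lower}

The imbalance between buyers and sellers who have much to gain fluctuates like
a random walk. A mechanism can hold it back only with the help of traders who
have little to gain, and these are scarce.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Write $k:=k_-\vee k_+$ and $\ell:=\log(1/r)$. We may assume that
$\Delta_t\leq r\ell^2$. Call $v-p$, respectively $p-c$, the \emph{surplus} of
a trader. Then $t\Delta_t$ is the expected total surplus of the unmatched
traders with positive surplus, plus the expected total absolute surplus of the
matched traders with negative surplus. In what follows, rates are expected
rates averaged over $[0,t]$. Let $n(y)$ be the time average of the expected
number of waiting traders with surplus above $y$. Each of them leaves
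unmatched at rate $r$, so
\begin{equation}\label{ny}
\Delta_t\geq r\int_0^\infty n(y)\,\di y.
\end{equation}

Fix $y\in[h\ell^2,1/\ell]$. All error terms below are uniform in $y$. Traders
with surplus in $[-h\ell,y]$ arrive at rate $(k_-+k_+)y+o(y)$. Traders with
surplus below $-h\ell$ are matched at rate at most $\Delta_t/(h\ell)=o(y)$.
Among the waiting traders with surplus above $y$, let $H_s$ be the number of
buyers minus the number of sellers at time $s$. We regard a match made on
arrival as taking place just after the arrival. A match changes $H$ only if it
involves a trader with surplus at most $y$, so such matches occur at rate at
most $(k_-+k_+)y+o(y)$. Arrivals raise $H$ at rate $D(p+y)$ and lower it at
rate $S(p-y)$. These two rates are $V+o(1)$, and differ by
$|k_--k_+|y+o(y)$.

Let $B:=V/(2ky)$, and define $\psi$ by $\psi(0)=\psi'(0)=0$ and
$\psi''(z)=\frac2B(1-|z|/B)^+$. Then $|\psi'|\leq1$ and
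\[
\psi(z+1)+\psi(z-1)-2\psi(z)\geq\frac2B\Big(1-\frac{|z|+1}B\Big).
\]
We add up the effects of arrivals, matches and departures on $\psi(H_s)$.
Using $\E[\psi(H_t)]\leq\La/r$ and $k_-+k_++|k_--k_+|=2k$, we get
\[
\big(V+o(1)\big)\frac2B\Big(1-\frac{n(y)+1}B\Big)
\leq2ky+o(y)+r\,n(y)+\frac\La{rt}.
\]
If $n(y)\leq B$, then the last two terms are $o(y)$. Since $2V/B=4ky$, it
follows that $(n(y)+1)/B\geq\frac12-o(1)$. So in either case
\[
n(y)\geq\big(1-o(1)\big)\frac V{4ky}.
\]
As $\int_{h\ell^2}^{1/\ell}\di y/y\sim\ell/2$, the theorem follows from
(\ref{ny}).
\end{proof}

\end{document}
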